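\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Sph}{{\mathbb S}}
\newcommand{\Hdim}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ovl}{\overline}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{claim}{Claim}

\begin{document}
\title[A short proof of quasisymmetric uniformization]{A short proof of quantitative quasisymmetric uniformization for compact surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30L10; Secondary 30C65, 30F10}

\begin{abstract}
  Geyer and Wildrick proved that an Ahlfors 2-regular, linearly locally
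  contractible compact orientable surface is quasisymmetric to a surface
  of constant curvature, with controlled distortion. We deduce this
  directly from the classical uniformization theorem, by coloring the
  vertices of a fine triangulation. The theorem of Bonk and Kleiner is
  not used, and is recovered as the case of genus zero.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

A compact orientable surface glued together from Euclidean triangles is
a Riemann surface in a natural way. The classical uniformization theorem
therefore maps it conformally onto a surface of curvature $1$, $0$, or
$-1$. On a surface that carries nothing but a distance function, angles
have no meaning, and one asks for a quasisymmetric map instead. This
note shows that the second kind of uniformization follows from the first
in a few pages.

A homeomorphism $F\colon (X,d)\to (Y,d_Y)$ is \emph{quasisymmetric} if
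some homeomorphism $\eta$ of $[0,\infty)$, called a \emph{distortion
function}, satisfies
\begin{equation*}
  \frac{d_Y(F(x),F(b))}{d_Y(F(x),F(a))}\le
  \eta\left(\frac{d(x,b)}{d(x,a)}\right)
\end{equation*}
whenever $x,a,b\in X$ are distinct. The space $X$ is \emph{Ahlfors
$2$-regular} with constant $K\ge1$ if its Hausdorff measure satisfies
$r^2/K\le \Hdim^2(B(x,r))\le Kr^2$ for all $x\in X$ and $0<r<2\diam X$.
It is \emph{linearly locally contractible} with constant $\Lambda\ge1$
if the inclusion $B(x,r)\to B(x,\Lambda r)$ is null-homotopic for all
$x\in X$ and $0<r<(\diam X)/\Lambda$. The starting point of the subject
is the following result of \cite{BK02}.

\begin{theorem}[Bonk--Kleiner]\label{thm:BK}
  An Ahlfors $2$-regular and linearly locally contractible metric space
  homeomorphic to $\Sph^2$ admits a quasisymmetric map onto the round
  sphere, with distortion function depending only on $K$ and $\Lambda$.
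\end{theorem}

The original proof uses circle packings. Later proofs construct harmonic
functions on $X$ \cite{Raj17}, solve Plateau's problem in metric spaces
\cite{LW20,MW25}, or approximate $X$ by polyhedral surfaces built on
geodesic triangulations \cite{NR23,NR26}. The survey \cite{Nta25}
describes them as being of comparable difficulty. Geyer and Wildrick
\cite[Theorem~2]{GW18} extended Theorem~\ref{thm:BK} to every genus, and
it is their theorem that we prove. As in their paper, surfaces are
connected and have no boundary.

\begin{theorem}[Geyer--Wildrick]\label{thm:main}
  Suppose that the metric space $(X,d)$ is homeomorphic to a compact
  orientable surface, is Ahlfors $2$-regular with constant $K$, and is
  linearly locally contractible with constant $\Lambda$. Then $X$
  carries a Riemannian metric of constant curvature $1$, $0$, or $-1$
  whose distance function $\hat d$ makes
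  $\id\colon (X,d)\to(X,\hat d)$ quasisymmetric, with a distortion
  function that depends only on $K$ and $\Lambda$.
\end{theorem}

The earlier proofs start from a uniformization theorem for metric disks
and then globalize it. Geyer and Wildrick take quasisymmetric charts
from \cite{Wil10}, which rests on Theorem~\ref{thm:BK}, and correct them
with the measurable Riemann mapping theorem. Ikonen \cite{Iko22} builds
isothermal charts from \cite{Raj17} and adapts their globalization; he
also controls the dilatation and allows non-orientable surfaces. Fitzi
and Meier \cite{FM23} glue parametrizations from \cite{LW20} and obtain
a canonical map, though their statement does not track the distortion
function.

The proof below needs no uniformization theorem for metric spaces, no
quasiconformal mappings, and no rectifiable curves in $(X,d)$. Beyond
elementary topology and calculus, it uses only the existence of
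triangulations, classical uniformization, and the compactness theorems
of Mahler and Mumford. The last of these is not needed for the sphere.

Here is the idea. Given $\eps>0$, take any sufficiently fine
triangulation of $X$. We have no control on the number of its triangles.
Color its vertices by nearby points of a net of scale $\eps$, so that
each color class is connected. Since the graph $K_{3,3}$ is not planar,
at most two triangles carry any three given colors. Now give an edge
length $1$ if its ends have different colors, and a tiny length
otherwise. Only the three-colored triangles retain appreciable area, and
the resulting Riemann surface has logarithmic cutoff functions of
controlled energy at all scales above $\eps$. A length--area estimate
then controls its uniformizing map at those scales, and we let
$\eps\to0$.

The scheme of discretizing, uniformizing, and taking a limit is that of
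Bonk and Kleiner. Carrying it out with polyhedral surfaces is due to
Ntalampekos and Romney \cite{NR23}, whose work is the closest to ours.
Our contribution is the colored triangulation, which replaces their
approximation theorem. Its two combinatorial ingredients are familiar:
splitting a net into boundedly many sparse subsets goes back at least to
Assouad \cite{Ass83}, and the use of $K_{3,3}$ is a standard way to
count vertices of planar Voronoi diagrams. Lemma~\ref{lem:koebe} is a
planar form of the modulus argument of Heinonen and Koskela \cite{HK98}.
The lifting and chaining in Claims~\ref{claim:local}
and~\ref{claim:systole} adapt ideas from \cite{GW18}, and Mumford's
theorem plays a similar role in \cite{FM23}. Claim~\ref{claim:qs} is the
standard passage from weak quasisymmetry to quasisymmetry; see
\cite{TV80} and \cite[Theorem~10.19]{Hei01}.

\section{Background and preliminary results}

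\subsection{Notation}
Open and closed balls in $X$ are written $B(x,r)$ and $\ovl B(x,r)$. A
set is \emph{$r$-separated} if its distinct points are at distance at
least $r$. Distances in $\C$, and Riemannian distances in a surface $Y$
of constant curvature, are written $|y-y'|$. If $Y$ is not a sphere,
$\ell(y)$ denotes the infimal length of a non-contractible loop through
$y\in Y$. Joining $y'$ to such a loop by a shortest path shows that
\begin{equation}\label{eq:ell}
  \ell(y')\le \ell(y)+2|y-y'|.
\end{equation}

\subsection{Classical results}
Every compact surface has a triangulation \cite[Chapter~8]{Moi77}, and
by subdividing we can make all triangles as small as we wish. If the
surface is oriented and its triangles are given Euclidean shapes that
match along the edges, it becomes a Riemann surface. The charts are
local isometries away from the vertices, and have the form
$z^{2\pi/\theta}$ at a vertex of total angle $\theta$; see
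\cite[Section~2.5.1]{NR23}.

By the uniformization theorem, a compact Riemann surface of genus $0$,
$1$, or at least $2$ is conformally equivalent to the unit sphere
$\Sph^2\subset\R^3$, a flat torus $\C/\Gamma$, or a hyperbolic surface
$\D/\Gamma$, respectively. For the following statement see
\cite[Chapter~V]{Cas59} in the flat case, and \cite{Mum71} and
\cite[Theorem~4.4.1]{DHT10} in the hyperbolic case.

\begin{theorem}[Mahler, Mumford]\label{thm:MM}
  Let $(Y_k)$ be a sequence of flat tori of diameter $1$, or of compact
  orientable hyperbolic surfaces of a fixed genus. Suppose that the
  lengths of all non-contractible loops in all $Y_k$ have a common
  positive lower bound. Then there is a flat torus, respectively a
  compact hyperbolic surface, $Y$ such that along a subsequence there
  are $L_k$-bi-Lipschitz homeomorphisms $Y_k\to Y$ with $L_k\to1$.
\end{theorem}

\subsection{The data and normalization}
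From now on $X$ is as in Theorem~\ref{thm:main}. After rescaling $d$ and
increasing $\Lambda$, we assume that $\diam X=1$ and $\Lambda\ge2$. We
call $K$ and $\Lambda$ the \emph{data}. The hypotheses have three
immediate consequences.
\begin{itemize}
\item[(P)] If $0<r\le R$, an $r$-separated subset of $\ovl B(x,R)$ has
  at most $16K^2(R/r)^2$ points. Indeed, the balls of radius $r/2$ about
  these points are disjoint and lie in $B(x,2R)$.
\item[(C)] If $r<1/\Lambda$, any two points of $B(x,r)$ are joined by a
  path in $B(x,\Lambda r)$. Indeed, we may follow their tracks under the
  contraction.
\item[(L)] If $r<1/\Lambda$, the inclusion $B(x,r)\to X$ lifts to a
  continuous injection into the universal cover of $X$, which is a plane
  or a sphere. This is the homotopy lifting property.
\end{itemize}

\section{Finding conformal structures}

Throughout this section we fix $0<\eps<1/(4\Lambda)$. No constant will
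depend on $\eps$.

\begin{lemma}\label{lem:color}
  There are a constant $A\ge1$ depending only on the data, a
  triangulation of $X$, and an assignment of a point $c(v)\in X$, called
  the \emph{color} of $v$, to each vertex $v$, such that:
  \begin{enumerate}
  \item the set of colors is $(\eps/A)$-separated;
  \item if $y$ lies in a triangle with vertex $v$, then
    $d(y,c(v))\le\eps$;
  \item any three distinct colors occur together on at most two
    triangles.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Put $N=\lceil 16K^2(4\Lambda)^2\rceil$, $A=4\Lambda N+1$, and
  $h=\eps/A$. Take a triangulation whose triangles have diameter less
  than $h$, and a maximal $h$-separated set $P$ of vertices. The colors
  will be points of $P$, which gives (1).

  Call a set of vertices \emph{connected} if it spans a connected
  subgraph of the $1$-skeleton. For $p\in P$, let $W_p$ be the set of
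  vertices of all triangles that meet the path component of $p$ in
  $B(p,\Lambda h)$. Then $W_p$ is connected and lies in
  $B(p,2\Lambda h)$. By (C) it contains every vertex in $B(p,h)$, so the
  sets $W_p$ cover the vertices. By (P), each of these sets meets at
  most $N-1$ others. Hence we can split $P$ greedily into classes
  $P_1,\dots,P_N$ so that the sets $W_p$ within each class are disjoint.

  We color in $N$ rounds. In round $i$, do the following for each
  $p\in P_i$. If no vertex of $W_p$ has a color yet, give all of $W_p$
  the color $p$. Otherwise, repeatedly let an uncolored vertex of $W_p$
  copy the color of a neighbor in $W_p$, until all of $W_p$ is colored.
  Both operations keep every color class connected. A vertex of $W_p$
  colored in round $i$ receives either the color $p$ or the color of a
  vertex of $W_p$ colored in an earlier round. Since
  $\diam W_p\le4\Lambda h$, induction shows that
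  $d(v,c(v))\le4\Lambda hi$ for every $v$ colored in round $i$. This
  gives (2).

  Suppose that three triangles all carry the distinct colors $p,q,q'$.
  Place a new vertex inside each of them and join it, within the
  triangle, to the three corners. Add the connected graphs spanned by
  the three color classes. By (2), the resulting embedded graph lies in
  $B(p,4\eps)$, so it is planar by (L). But contracting each color class
  to a point turns it into $K_{3,3}$. This contradiction gives (3).
\end{proof}

Let $\delta$ be the reciprocal of the number of triangles. Give an edge
length $1$ if its ends have different colors, and length $\delta$ if
they have the same color. A triangle with three, two, or one color then
has side lengths $(1,1,1)$, $(1,1,\delta)$, or $(\delta,\delta,\delta)$,
respectively. Realize each as a Euclidean triangle, and let $X_\eps$ be
the resulting Riemann surface. Gradients and areas on $X_\eps$ refer to
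this polyhedral metric, while balls always refer to $d$.

\begin{proposition}\label{prop:energy}
  There is a constant $C_0$ depending only on the data such that for
  every $x\in X$, every $r\ge\eps$, and every integer $m\ge1$, some
  continuous function $u\colon X_\eps\to[0,m]$, affine on each triangle,
  satisfies
  \begin{equation*}
    u=0 \text{ on } B(x,r),\qquad
    u=m \text{ outside } B(x,2^{m+2}r),\qquad
    \int_{X_\eps}|\nabla u|^2\le C_0m.
  \end{equation*}
\end{proposition}

\begin{proof}
  Let $\psi(t)$ be $\log_2\frac{t}{2r}$ truncated to the interval
  $[0,m]$. Put $u(v)=\psi(d(x,c(v)))$ at each vertex $v$, and extend
  affinely. The first two properties follow from
  Lemma~\ref{lem:color}(2), because $\eps\le r$.

  Let $S$ be the set of colors of a triangle, and let $\omega(S)$ be the
  oscillation of $\psi(d(x,\cdot))$ on $S$. If $S$ has one element, $u$
  is constant on the triangle. If $S$ has two elements, $u$ is constant
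  on the short side, and the height over that side is at least
  $\sqrt3/2$. So the triangle has energy at most $\delta\omega(S)^2$,
  and there are at most $1/\delta$ such triangles. If $S$ has three
  elements, the triangle is equilateral and has energy at most
  $\omega(S)^2$, and there are at most two such triangles. Therefore
  \begin{equation*}
    \int_{X_\eps}|\nabla u|^2\le 2\sum_S\omega(S)^2,
  \end{equation*}
  where each set $S$ that occurs is counted once.

  Suppose that $\omega(S)\neq0$, and let $p$ be a point of $S$ nearest
  to $x$. There is a least $j\in\{1,\dots,m\}$ with $d(x,p)<2^{j+1}r$.
  On $[d(x,p),\infty)$ the slope of $\psi$ is at most $2/(2^jr)$, and
  $\diam S\le2\eps$, so $\omega(S)\le4\eps/(2^jr)$. By (P) and
  Lemma~\ref{lem:color}(1), a given $j$ allows at most
  $16K^2(2^{j+1}rA/\eps)^2$ choices of $p$, and a given $p$ allows at
  most $16K^2(2A)^2$ choices of each further element of $S$. Thus each
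  of the $m$ values of $j$ contributes to the sum an amount bounded in
  terms of the data.
\end{proof}

These cutoff functions force a Koebe-type estimate on every conformal
chart of $X_\eps$.

\begin{lemma}\label{lem:koebe}
  There is a constant $H>1$ depending only on the data with the
  following property. Let $H\eps\le R<1$, and let
  $\phi\colon B(x,R)\to\C$ be injective and holomorphic with respect to
  $X_\eps$. If $b\in B(x,R/H)$ and $w\in\C\setminus\phi(B(x,R))$, then
  \begin{equation*}
    |w-\phi(x)|\ge10\,|\phi(b)-\phi(x)|.
  \end{equation*}
\end{lemma}

\begin{proof}
  Fix an integer $m>48C_0$ and put $H=2^{m+2}\Lambda^2$.
  Proposition~\ref{prop:energy}, with $r=\Lambda R/H$, gives a function
  $u$ that equals $0$ on $B(x,\Lambda R/H)$ and $m$ outside
  $B(x,R/\Lambda)$. Extend $g=u\circ\phi^{-1}$ to $\C$ by the constant
  $m$. Then $g$ is continuous, locally Lipschitz off a finite set, and
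  smooth off a null set. By conformal invariance of energy,
  $\int_\C|\nabla g|^2\le C_0m$.

  Put $s=|\phi(b)-\phi(x)|$ and suppose that $|w-\phi(x)|<10s$. Label
  $\phi(x)$ and $\phi(b)$ as $z_0$ and $z_1$ so that
  $|w-z_0|\le|w-z_1|$. The segment $I=[z_0,w]$ has length less than
  $10s$. It lies on the same side of the perpendicular bisector of
  $[z_0,z_1]$ as $z_0$, so $\dist(z_1,I)\ge s/2$. Hence for $0<t<s/2$
  the set
  \begin{equation*}
    \gamma_t=\{z\in\C:\dist(z,I)=t\}
  \end{equation*}
  is a Jordan curve of length at most $(20+\pi)s\le24s$, with $z_0$ and
  $w$ inside and $z_1$ outside.

  By (C), the points $z_0$ and $z_1$ are joined by a path on which
  $g=0$, so $g$ vanishes somewhere on $\gamma_t$. Also, $g=m$ somewhere
  on $\gamma_t$. Otherwise $\gamma_t$ would lie in
  $\phi(B(x,R/\Lambda))$ and so be contractible in
  $\phi(B(x,R))\subseteq\C\setminus\{w\}$, although it winds around $w$.
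  Consequently, for almost every $t\in(0,s/2)$,
  \begin{equation*}
    m^2\le\Big(\int_{\gamma_t}|\nabla g|\,|dz|\Big)^2
    \le24s\int_{\gamma_t}|\nabla g|^2\,|dz|.
  \end{equation*}
  Integrating in $t$ with the coarea formula gives
  $m^2s/2\le24sC_0m$, contrary to the choice of $m$.
\end{proof}

\section{Uniformizing and passing to the limit}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Put $M=4\Lambda H$. For $0<\eps\le1/M$, let
  $f\colon X_\eps\to Y_\eps$ be a conformal homeomorphism onto a surface
  of curvature $1$, $0$, or $-1$. If $Y_\eps$ is a torus, scale it to
  have diameter $1$. If $Y_\eps=\Sph^2$, choose $q_1,q_2,q_3\in X$ with
  mutual distances at least $1/2$; for instance, take two points at
  distance $1$ and a third equidistant from them. Compose $f$ with a
  M\"obius transformation so that the points $f(q_i)$ are equally spaced
  on a great circle.

  \begin{claim}\label{claim:local}
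    Let $H\eps\le R\le1/(2\Lambda)$, $b\in B(x,R/H)$, and
    $a\notin B(x,R)$. Then
    $|f(x)-f(b)|\le\frac13|f(x)-f(a)|$. If $X$ is not a sphere, then
    also $|f(x)-f(b)|\le\frac1{10}\ell(f(x))$.
  \end{claim}

  \begin{proof}[Proof of Claim~\ref{claim:local}]
    Write $B=B(x,R)$. Suppose first that $X$ is not a sphere, and let
    $\Pi\colon U\to Y_\eps$ be the locally isometric universal covering,
    where $U$ is the Euclidean plane $\C$ or the hyperbolic disk $\D$.
    By (L), $f|_B$ lifts to an injective holomorphic map
    $\phi\colon B\to U$, and we may arrange that $\phi(x)=0$. The
    distance $d_U(0,z)$ is an increasing convex function of $|z|$ that
    vanishes at $0$. So Lemma~\ref{lem:koebe} shows that
    \begin{equation*}
      d_U(0,w)\ge10\,d_U(0,\phi(b))\ge10\,|f(x)-f(b)|
      \qquad\text{for all } w\in U\setminus\phi(B).
    \end{equation*}
    Consider a path from $f(x)$ to $f(a)$, or a non-contractible loop at
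    $f(x)$. Since $\Pi\circ\phi=f|_B$ and $f$ is injective, its lift
    starting at $0$ ends outside $\phi(B)$. Its length is therefore at
    least $10|f(x)-f(b)|$, which proves both assertions.

    Now suppose that $X$ is a sphere, and let $\|\cdot\|$ be the norm of
    $\R^3$. Since $R\le1/4$, two of the points $q_i$ lie outside $B$.
    Their images are at spherical distance $2\pi/3$, so one of these
    images, say $e$, satisfies $\|f(a)-e\|\ge1$. Stereographic
    projection $\sigma$ from $e$ obeys
    \begin{equation*}
      |\sigma(y)-\sigma(y')|=\frac{2\|y-y'\|}{\|y-e\|\,\|y'-e\|}.
    \end{equation*}
    Lemma~\ref{lem:koebe}, with $\phi=\sigma\circ f|_B$ and
    $w=\sigma(f(a))$, gives
    \begin{equation*}
      10\,\|f(x)-f(b)\|\le\frac{\|f(b)-e\|}{\|f(a)-e\|}\,\|f(x)-f(a)\|
      \le2\,\|f(x)-f(a)\|.
    \end{equation*}
    Spherical distance lies between $1$ and $\pi/2$ times chordal
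    distance, and $\pi/10<1/3$.
  \end{proof}

  \begin{claim}\label{claim:systole}
    If $X$ is not a sphere, then $\ell$ has a positive lower bound on
    $Y_\eps$ that is independent of $\eps$.
  \end{claim}

  \begin{proof}[Proof of Claim~\ref{claim:systole}]
    Since $X$ is compact and connected, there is an integer $n$ such
    that any $x,y\in X$ are joined by a chain $x=x_0,\dots,x_n=y$ with
    $d(x_j,x_{j+1})<1/(2\Lambda H)$. Claim~\ref{claim:local} with
    $R=1/(2\Lambda)$, together with \eqref{eq:ell}, gives
    \begin{equation*}
      |f(x_j)-f(x_{j+1})|\le\tfrac1{10}\ell(f(x_j))
      \quad\text{and}\quad \ell(f(x_{j+1}))\le2\ell(f(x_j)).
    \end{equation*}
    Summing, we get $|f(x)-f(y)|\le2^n\ell(f(x))/10$, and hence
    $\diam Y_\eps\le2^n\ell(f(x))$ for every $x$. Finally,
    $\diam Y_\eps\ge1$. For a torus this is our normalization, and a
    hyperbolic $Y_\eps$ has area at least $4\pi$, which exceeds the area
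    of a hyperbolic disk of radius $1$.
  \end{proof}

  \begin{claim}\label{claim:limit}
    There is a homeomorphism $F$ from $X$ onto a surface $Y$ of constant
    curvature $1$, $0$, or $-1$ such that for every integer $n\ge1$,
    \begin{equation}\label{eq:decay}
      d(x,a)\ge M^nd(x,b)\implies|F(x)-F(b)|\le2^{-n}|F(x)-F(a)|.
    \end{equation}
  \end{claim}

  \begin{proof}[Proof of Claim~\ref{claim:limit}]
    By Claim~\ref{claim:systole} and Theorem~\ref{thm:MM}, there are a
    sequence $\eps_k\to0$, a fixed compact surface $Y$ of curvature $1$,
    $0$, or $-1$, and $\sqrt{3/2}$-bi-Lipschitz homeomorphisms
    $Y_{\eps_k}\to Y$. (For the sphere, take the identity.) Composing
    these with the uniformizing maps gives homeomorphisms
    $F_k\colon X\to Y$. They satisfy
    \begin{equation}\label{eq:decayk}
      d(x,a)\ge M^n\max\{d(x,b),\eps_k\}\implies
      |F_k(x)-F_k(b)|\le2^{-n}|F_k(x)-F_k(a)|.
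    \end{equation}
    For $n=1$ this is Claim~\ref{claim:local} with
    $R=d(x,a)/(2\Lambda)$. For larger $n$, use connectedness to insert
    points at distances $M^{-j}d(x,a)$ from $x$, for $0<j<n$, and apply
    the case $n=1$ repeatedly.

    For each $x$ we may choose $a$ with $d(x,a)\ge1/2$. So for any given
    $n$, all but finitely many $F_k$ satisfy
    $|F_k(x)-F_k(b)|\le2^{-n}\diam Y$ whenever $d(x,b)\le M^{-n}/2$.
    The remaining ones are uniformly continuous, and so the sequence
    $(F_k)$ is equicontinuous. A subsequence converges uniformly to a
    continuous surjection $F\colon X\to Y$, and \eqref{eq:decayk} gives
    \eqref{eq:decay}.

    If $F(x)=F(a)$ with $x\ne a$, then \eqref{eq:decay} makes $F$
    constant near $x$. A fiber of $F$ with more than one point would
    thus be both open and closed, and $F$ would be constant. Hence $F$
    is injective, and is a homeomorphism.
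  \end{proof}

  \begin{claim}\label{claim:qs}
    The map $F$ is quasisymmetric with distortion function
    $\eta(t)=2t^\alpha\,2^{Ct^2}$, where $\alpha=1/\log_2M$ and
    $C=16K^2M^6$.
  \end{claim}

  \begin{proof}[Proof of Claim~\ref{claim:qs}]
    The case $n=1$ of \eqref{eq:decay} and the injectivity of $F$ show
    that for all $x,a,b\in X$,
    \begin{equation}\label{eq:weak}
      |F(x)-F(a)|\le|F(x)-F(b)|\implies d(x,a)\le M\,d(x,b).
    \end{equation}
    Now fix distinct $x,a,b$, and put $t=d(x,b)/d(x,a)$ and
    $\rho=|F(x)-F(b)|/|F(x)-F(a)|$. If $t\le1/M$, then \eqref{eq:decay}
    gives $\rho\le2t^\alpha\le\eta(t)$. If $t>1/M$, then
    $2t^\alpha>1$, so it is enough to show that $\rho\le2^{Ct^2}$.

    We may assume that $2^n\le\rho<2^{n+1}$ for some integer $n\ge0$. By
    connectedness there are points $y_0,\dots,y_n\in X$ with
    $|F(x)-F(y_j)|=2^j|F(x)-F(a)|$. For $i<j$ the triangle inequality
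    gives $|F(y_i)-F(x)|\le|F(y_i)-F(y_j)|$. Three applications of
    \eqref{eq:weak} yield
    \begin{equation*}
      d(x,a)\le M\,d(x,y_i),\qquad d(x,y_i)\le M\,d(x,b),\qquad
      d(y_i,x)\le M\,d(y_i,y_j),
    \end{equation*}
    the first two for all $i$ and the third for $i<j$. So these $n+1$
    points are $(d(x,a)/M^2)$-separated and lie in $\ovl B(x,Md(x,b))$.
    By (P), $n+1\le16K^2(M^3t)^2=Ct^2$, as required.
  \end{proof}

  The constant $M$, and with it $\eta$, depends only on $K$ and
  $\Lambda$. Pulling back the smooth structure and the Riemannian metric
  of $Y$ by $F$ gives the distance $\hat d(x,y)=|F(x)-F(y)|$ required in
  the theorem.
\end{proof}

\end{document}
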